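\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Set-up}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
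\newcommand{\sZ}{\mathcal Z}
\newcommand{\sD}{\tilde{\mathcal D}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\title[The cotangent threshold of K3 surfaces of degree two]{The pseudoeffective threshold of the cotangent bundle of K3 surfaces of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(S,L)$ be a very general polarised K3 surface of degree two. We show that the pseudoeffective threshold of $\Omega_S$ with respect to $L$ lies between $138/77=1.7922\ldots$ and $1.795193$. This improves both bounds of Anella and H\"oring and shortens their interval by a factor of more than seven. We also determine the nef cone of their blow-up of $\PP(\Omega_S)$, and the volume of every class of slope at least $9/5$. The main tool is a system of vector fields that move the branch sextic while fixing its restriction to a line.
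\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $(S,L)$ be a polarised complex K3 surface, let $\pi\colon\PP(\Omega_S)\to S$ be its projectivised cotangent bundle, and let $\zeta_S$ be the tautological class. This class is not pseudoeffective \cite{Nak04}, so the threshold
$$
\lambda(S):=\min\{\lambda\in\mathbb R \mid \zeta_S+\lambda\pi^*L \text{ is pseudoeffective}\}
$$
is positive. If $S$ has Picard number one, it determines the pseudoeffective cone of $\PP(\Omega_S)$. We say that a class $a(\zeta_S+\lambda\pi^*L)$ with $a>0$ has \emph{slope} $\lambda$.

Gounelas and Ottem \cite{GO20} computed $\lambda(S)$ in many degrees by embedding $\PP(\Omega_S)$ in the Hilbert square $S^{[2]}$. Baltes \cite{Bal23} extended their results to the case where $S^{[2]}$ has no flop. In degree two there is a flop, and the Hilbert square only gives $\lambda(S)\le 2$. To our knowledge the best estimate in this case is due to Anella and H\"oring.

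\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{AH23}}]\label{thm-AH}
Let $(S,L)$ be a very general polarised K3 surface of degree two. Then
$$
1.7727\ldots=\tfrac{39}{22}\le\lambda(S)\le 1.7952024 .
$$
\end{theorem}

Their proof takes place on the blow-up $\mu_S\colon Y\to\PP(\Omega_S)$ of the base curve of $|\zeta_S+2\pi^*L|$. It uses two surfaces in $Y$: the exceptional divisor $E_S$, and the surface $D$ swept out by the liftings of the singular curves in $|L|$. They leave open whether $D+4E_S$ is nef, and observe that this would raise the lower bound to $25/14=1.7857\ldots$; see \cite[Remark 4.10]{AH23}.

\subsection{Main results}

We improve both sides of Theorem~\ref{thm-AH}. The new lower bound also exceeds the conditional bound $25/14$.

\begin{theorem}\label{thm-main}
Let $(S,L)$ be a very general polarised K3 surface of degree two. Then
$$
1.7922\ldots=\tfrac{138}{77}\le\lambda(S)<1.795193 .
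$$
Moreover at most one prime divisor in $\PP(\Omega_S)$ has slope less than $\frac{15+\sqrt{69}}{13}=1.7928\ldots$.
\end{theorem}

The length of the interval drops from about $0.0225$ to less than $0.003$, almost entirely because of the lower bound. The first step is to prove that $D+4E_S$ is nef. Set $M:=\mu_S^*(\zeta_S+2\pi^*L)-E_S$.

\begin{theorem}\label{thm-nef}
Let $(S,L)$ be a very general polarised K3 surface of degree two. Then the nef cone of\, $Y$ is generated by the four classes
$$
M,\qquad \mu_S^*\pi^*L,\qquad \mu_S^*(\zeta_S+3\pi^*L),\qquad D+4E_S .
$$
Moreover, for $\frac95\le\lambda\le3$ one has
$$
\vol(\zeta_S+\lambda\pi^*L)=6\lambda^2-24+\tfrac83(3-\lambda)^3 .
$$
\end{theorem}

For $\lambda\ge3$ the class is nef, and its volume is $6\lambda^2-24$.

The lower bound and Theorem~\ref{thm-nef} are proved by letting $S$ vary. Write $S$ as a double plane $w^2=F(x)$. A general point of $Y$ is a point of $S$ together with a line $\{\ell=0\}$ through its image in $\PP^2$. For any quintic $Q$, the deformation $F+t\ell Q$ does not change the restriction of $F$ to this line. It therefore defines a vector field on the universal family of the threefolds $Y$, twisted by $M$ and tangent to all the special loci. There are then two possibilities for a prime divisor $Z$ in the family. If some derivative of $Z$ is non-zero, then $(Z+M)|_Z$ is effective. Otherwise $Z$ is cut out by a covariant of binary forms, and one test curve controls its class. We use this alternative on $D$, on $E_S$ and on $Y$.

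Differentiating a subvariety along a family is a well-known technique; see \cite{Cle86,Ein88} for hypersurfaces and \cite{EL93,Xu94} for curves with assigned singularities. Deformations of a hypersurface by equations vanishing on a line appear in the work of Voisin \cite{Voi96} and Clemens--Ran \cite{CR04}. The passage from binary to ternary forms is Clebsch's transfer principle \cite[Section 3.4]{Dol12}, and our test curve is of the kind used on $\overline M_{0,n}$ in \cite{KM13}. For the upper bound we follow the Riemann--Roch strategy of \cite[Section 4.2]{AH23}, adding a contribution from the $324$ rational curves in $|L|$.

\subsection{Future directions: The exact value}

We do not determine $\lambda(S)$. Optimising our upper bound gives an algebraic number $\lambda_*\approx1.7951927$, defined in Remark~\ref{rem-optimal}.

\begin{question}
Is $\lambda(S)=\lambda_*$?
\end{question}

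The answer is positive if an explicit class on the blow-up of $Y$ along the $324$ rational curves is nef. On the strict transform of $E_S$ this is already a statement of Nagata type: a class of square zero on a ruled surface blown up in $648$ points has to be nef. The recent proof of Nagata's conjecture \cite{OAI26} moves the points independently. Here they depend on only $19$ moduli, and we do not know how to adapt that argument.

\section{Notation and general set-up}

The ground field is $\C$, and we use \cite{Laz04} for standard facts on nef and big classes and on volumes. Linear and numerical equivalence are written $\simeq$ and $\equiv$. A divisor class and its pull-backs are usually denoted by the same letter.

\begin{setup}
Let $V=\C^3$, and let $\PP^2$ be the plane of one-dimensional subspaces of $V$. Let $F\in S^6V^*$ be very general, with zero set $B\subset\PP^2$, and set
$$
S=\{w^2=F(x)\}\subset\PP(1,1,1,3),\qquad
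U=\{([x:w],[\ell])\in S\times(\PP^2)^\vee \mid \ell(x)=0\}.
$$
Let $R_P\subset U$ be the smooth curve where $w=0$ and $\ell$ is tangent to $B$ at $x$. Let $\mu_P\colon Y\to U$ be its blow-up. The exceptional divisor $E_P$ is ruled, with fibre $l_P$.

We denote by $\psi\colon Y\to(\PP^2)^\vee$ the projection, all of whose fibres are curves, and we set $M=\psi^*\sO(1)$. The surfaces $E_S$ and $D$ are the strict transforms of $\{w=0\}$ and of $\{\ell \text{ is tangent to } B\}$. Finally $\iota$ is the involution $w\mapsto-w$. It acts non-trivially on every $l_P$, since $R_P$ is locally cut out by $w$ and an invariant function.
\end{setup}

The next two propositions collect what we need from \cite{AH23}.

\begin{proposition}[{\cite[Sections 3.1 and 3.2]{AH23}}]\label{prop-Y}\leavevmode
\begin{enumerate}
\item There is a morphism $\mu_S\colon Y\to\PP(\Omega_S)$ over $S$ which is the blow-up of a smooth curve, with exceptional divisor $E_S$. One has
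$$
E_S\simeq3L-E_P,\qquad D\simeq30M-2E_P,\qquad \mu_S^*\zeta_S\simeq M-2L+E_S .
$$
\item The non-zero cubic monomials in the basis $M,L,E_P$ of\, $\Pic(Y)$ are
$$
M^2L=ML^2=2,\qquad ME_P^2=-30,\qquad LE_P^2=-6,\qquad E_P^3=-72 .
$$
\item The surface $E_S$ maps isomorphically onto $\{w=0\}$, so it is ruled over $B$, with fibre $l_S$. On $E_S$ one has $L\equiv6l_S$ and $E_P\equiv M+4L$. Its nef and pseudoeffective cones are both generated by $L$ and $M-\frac12L$.
\item The curve $E_P\cap E_S$ is a section of the ruled surface $E_P$, with self-intersection $-36$.
\end{enumerate}
\end{proposition}

Let $T$ be the ruled surface of pairs $(q,x)$, where $q\in B$ and $x$ lies on the tangent line to $B$ at $q$.

\begin{proposition}[{\cite[Sections 3.3--3.6]{AH23}}]\label{prop-D}
Let $\nu\colon\tilde D\to D$ be the normalisation.
\begin{enumerate}
\item The surface $\tilde D$ is smooth. The natural morphism $\tau\colon\tilde D\to T$ has degree two, and $\tilde D\to B$ is an elliptic fibration. Its general fibre $l_D$ satisfies $M\cdot l_D=0$ and $L\cdot l_D=E_P\cdot l_D=2$.
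\item The reducible fibres are $648$ fibres $C_\node+2l_\node$, over the points $q$ whose tangent line touches $B$ at a second point $q'$, and $72$ fibres $C_\cusp+l_\cusp$, over the flexes $q$. The curves contracted by $\tau$ are the curves $l_\node=\tau^{-1}(q,q')$ and $l_\cusp=\tau^{-1}(q,q)$. They are $(-1)$-curves, and $\nu$ maps them isomorphically onto fibres $l_P$.
\item The curve $\nu^*E_S$ is irreducible, and it is the only non-contracted curve along which $\tau$ ramifies.
\item Let $L_\node$ and $L_\cusp$ be the sums of the curves $l_\node$ and $l_\cusp$, and let $N$ be the strict transform of $\{x=q\}$. Then
\begin{gather*}
\nu^*M\equiv30l_D,\qquad \nu^*E_P\equiv N+L_\node+2L_\cusp,\\
\nu^*E_S\equiv2N+72l_D-L_\node+L_\cusp .
\end{gather*}
\item The images of the curves $C_\node$ are $324$ smooth rational curves $\Gamma_i\subset Y$, one over each bitangent.
\end{enumerate}
\end{proposition}

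\begin{notation}\label{notation}
We set
$$
H:=5M+2L-E_P,\qquad\text{so that}\qquad 6H\simeq D+4E_S .
$$
We write a divisor class on $Y$ in two integral bases:
$$
Z\equiv aM+bL-mE_P\equiv jH-rM-sE_S .
$$
Thus $a=5j-r$, $b=2j-3s$ and $m=j-s$; conversely $r=15m-5b-a$. We write a class on $E_S$ as $n(M-\frac12L)+\frac u2L$. For the restriction $Z|_{E_S}$ this gives
$$
n=a-m=4j-r+s,\qquad u=a+2b-9m=3s-r .
$$
\end{notation}

By Proposition~\ref{prop-Y}(c), effective classes on $E_S$ have $n,u\ge0$. In particular $u\ge0$ for every prime divisor $Z\ne E_S$ in $Y$. Since $\Gamma_i\equiv l_D-2l_P$, we have
\begin{equation}\label{eq-curves}
Z\cdot l_P=m,\qquad Z\cdot l_S=a-m,\qquad Z\cdot l_D=2(b-m),\qquad Z\cdot\Gamma_i=2b-4m=-2s .
\end{equation}
Proposition~\ref{prop-Y}(b) gives
\begin{equation}\label{eq-table}
\begin{gathered}
H^3=6,\qquad H^2M=18,\qquad HM^2=4,\qquad M^3=0,\qquad H^2E_S=0,\\
HME_S=12,\qquad M^2E_S=6,\qquad HE_S^2=-36,\qquad ME_S^2=-12,\qquad E_S^3=18 .
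\end{gathered}
\end{equation}
For two classes $Z$ and $Z'$ it follows that
\begin{equation}\label{eq-form}
H\cdot Z\cdot Z'=6jj'-18(jr'+j'r)+8rr'-4uu' .
\end{equation}
Finally $(\mu_S)_*Z\equiv a\zeta_S+(2a-j)\pi^*L$. If $a>0$, this class has slope
\begin{equation}\label{eq-slope}
\frac95-\frac{r}{5(5j-r)} .
\end{equation}
So our problem is to find out how small $j/r$ can be for an effective divisor with $r>0$.

\section{Geometry of the universal family}

\subsection{Twisted vector fields}\label{subsec-fields}

We now let $F$ vary in a dense $\GL(V)$-invariant open set $\sB\subset S^6V^*$. Calligraphic letters denote the total spaces of the resulting families. We choose $\sB$ so small that $\sY$, $\sE_S$ and $\sD$ are smooth over $\sB$ and Proposition~\ref{prop-D} holds for every fibre. The group $\GL(V)$ acts on these spaces by
$$
\gamma\cdot(F,[x:w],\ell)=(F\circ\gamma^{-1},[\gamma x:w],\ell\circ\gamma^{-1}).
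$$
Since $w$ has weight three, $-\mathrm{id}$ acts as $\iota$.

The sextics tangent to a given line at two given points form a vector space, and $\GL(V)$ permutes these vector spaces transitively. Hence each of them meets $\sB$, and $\sL_\node$ is irreducible. The same argument applies to simple tangents and to flexes; in particular $\sL_\cusp$ is irreducible.

Fix $Q\in S^5V^*$. Choose the equation $\ell$ of the line locally on $(\PP^2)^\vee$, and consider the local flow
\begin{equation}\label{eq-flow}
(F,[x:w],\ell)\longmapsto(F+t\ell Q,[x:w],\ell)
\end{equation}
on $\mathcal U$. It commutes with $\iota$ and does not change the restriction of $F$ to the line. Thus it preserves $\mathcal R_P$ and lifts to $\sY$. The lifted flow preserves $\sE_P$, $\sE_S$ and $\mathcal D$, so it also lifts to $\sD$, where it preserves $\sL_\node$. Its generator is linear in $\ell$. For each $\sX\in\{\sY,\sE_S,\sD\}$ we obtain a global section
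$$
\xi_Q\in H^0(\sX,T_\sX\otimes M).
$$

\begin{definition}
A closed subvariety of $\sX$ is \emph{binary} if it is preserved by $\GL(V)$ and by all the flows \eqref{eq-flow}.
\end{definition}

The irreducible components of a binary subvariety are binary.

\begin{lemma}\label{lem-derivative}
Let $\sZ\subset\sX$ be a reduced divisor whose components dominate $\sB$ and are not binary. Let $Z$ be its general fibre. Then $\sO_Z(Z+M)$ has a section that is non-zero on every component of $Z$ and vanishes on the fibre of every binary subvariety contained in $\sZ$.
\end{lemma}

\begin{proof}
Let $\Xi\subset H^0(\sX,T_\sX\otimes M)$ be spanned by the $\xi_Q$ and by the vector fields of the $\GL(V)$-action multiplied by sections of $M$. A subvariety is binary if and only if all elements of $\Xi$ are tangent to it. So a general $\xi\in\Xi$ is not tangent to any component of $\sZ$.

If $g$ is a local equation of $\sZ$, the expressions $\xi(g)|_\sZ$ glue to a section of $\sO_\sZ(\sZ+M)$. It is non-zero on every component of $\sZ$, hence on every component of the general fibre. It vanishes on any subvariety of $\sZ$ to which $\xi$ is tangent.
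\end{proof}

The involution provides binary subvarieties to which this applies.

\begin{lemma}\label{lem-parity}
Let $\sG$ be one of the $\PP^1$-bundles $\sE_P\subset\sY$ and $\sL_\node\subset\sD$. Let $\sZ$ be an $\iota$-invariant effective divisor in the ambient space, of odd degree on the fibres of this bundle. Then $\sZ$ contains a binary subvariety of $\sG$ that meets every fibre.
\end{lemma}

\begin{proof}
The fixed locus of $\iota$ in $\sG$ is binary and has two points in each fibre. An invariant effective divisor of odd degree on $\PP^1$ contains a fixed point. Since the base of $\sG$ is irreducible, $\sZ$ contains a component of the fixed locus that surjects onto this base.
\end{proof}

\subsection{Numerical restrictions on binary divisors}

Lemma~\ref{lem-derivative} says nothing about binary divisors, so we bound their classes directly.

\begin{proposition}\label{prop-binary}
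Let $\sZ\subset\sX$ be a binary prime divisor that dominates $\sB$, and let $Z$ be its general fibre.
\begin{enumerate}
\item If $\sX=\sY$, then $r\le0$.
\item If $\sX=\sE_S$, then $u\ge3$.
\item If $\sX=\sD$, then $H\cdot Z\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $r=-15$ for $E_P$ and $r=0$ for $E_S$, so in (a) we exclude these divisors. On $\tilde D$, formulas \eqref{eq-curves} and \eqref{eq-table} give
\begin{equation}\label{eq-HonD}
\begin{gathered}
H\cdot l_D=2,\qquad H\cdot l_\node=H\cdot l_\cusp=H\cdot C_\cusp=1,\qquad H\cdot C_\node=0,\\
H^2=36,\qquad H\cdot\nu^*E_S=144,\qquad H\cdot L=408 .
\end{gathered}
\end{equation}
So in (c) we may assume that $Z\ne\nu^*E_S$ and that every component of $Z$ dominates $B$.

\smallskip
\emph{Step 1. The equation of $\sZ$.}
Let $W=\ker\ell$. We represent points of the line by vectors in $W$, and we write $[y,z]=y\wedge z\in\det W$. Define a binary form $h$ on $W$ by
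$$
\text{(a)}\ \ F|_W=h,\qquad \text{(b)}\ \ F|_W=[\,\cdot\,,x]\,h,\qquad \text{(c)}\ \ F|_W=[\,\cdot\,,q]^2\,h .
$$
Its degree $e$ is $6$, $5$ and $4$ respectively.

In cases (a) and (c), the divisor $\sZ$ is $\iota$-invariant, and it is neither exceptional nor the ramification divisor. Hence it is the strict transform of a prime divisor, different from $\{h(x)=0\}$, in the space of data $(F,\ell,x)$, resp.\ $(F,\ell,x,q)$. In case (b) it is itself a divisor in the space of data $(F,\ell,x)$ with $F(x)=0$.

In all cases this divisor is invariant under the translations $F\mapsto F+\ell Q$, so it depends on $F$ only through $h$. The group $\GL(V)$ acts transitively on lines, and the stabiliser of $W$ is connected and surjects onto $\GL(W)$. Thus the divisor is the zero set of an irreducible $\SL(W)$-invariant polynomial $g(h,x)$, resp.\ $g(h,x,q)$. This polynomial is homogeneous in each argument. We denote its degrees in $h,x,q$ by $\delta,k,k'$, with $k'=0$ in (a) and (b).

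The polynomial $g$ is $\GL(W)$-equivariant with values in $(\det W^*)^{\otimes(e\delta-k-k')/2}$. As the line varies, $\det W^*$ becomes $M$, and $x$ becomes a section of $W\otimes L$. In case (c), $q$ is a section of $W\otimes\sO_B(1)$, where $\sO_B(1)\equiv6l_D$. The form $h$ is a section of $S^eW^*$ twisted by $0$, by $M-L$ and by $2M-12l_D\equiv48l_D$ respectively. On a general fibre we obtain
\begin{align}
\text{(a)}\quad&\divi(g)=Z+mE_P\equiv\tfrac12(6\delta-k)M+kL,\label{eq-a}\\
\text{(b)}\quad&\divi(g)=Z\equiv\tfrac12(7\delta-k)M+(k-\delta)L,\label{eq-b}\\
\text{(c)}\quad&\divi(g)=Z+\alpha L_\node+\beta L_\cusp\equiv kL+(108\delta-15k-9k')\,l_D .\label{eq-c}
\end{align}
Here $m,\alpha,\beta\ge0$ are the orders of vanishing of $g$ along $\sE_P$, $\sL_\node$ and $\sL_\cusp$.

In case (b) we get $u=\frac32(\delta+k)$. Since $5\delta-k$ is even and $g$ is not constant, $u\ge3$.

\smallskip
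\emph{Step 2. A test curve.}
We claim that
\begin{equation}\label{eq-test}
\delta+k\ge5m\quad\text{in case (a)},\qquad\qquad \delta+k\ge3\alpha+\beta\quad\text{in case (c)}.
\end{equation}
Fix $W$, fix $q$ in case (c), and let $c$ be a general binary form of degree $e-1$. For $y\in W$, substitute
$$
h=[\,\cdot\,,y]\,c,\qquad x=y
$$
in $g$. The result is a binary form $\bar g(y)$ of degree $\delta+k$. It is non-zero because $h(x)$ does not divide $g$.

Let $y_0$ be a root of $c$ or, in case (c), the point $q$. Let $y$ move in a small disc through $y_0$, transverse to $\C y_0$. Choose sextics $F_y$, depending holomorphically on $y$, whose associated binary form is $[\,\cdot\,,y]\,c$. For $F_{y_0}$ the line is a tangent in case (a), and a bitangent or a flex tangent in case (c). Since $c$ is general, we can take $F_{y_0}\in\sB$ by Section~\ref{subsec-fields}.

The arc $(F_y,[y:0],\ell)$ lifts to $\sX$. In case (a) the lifted arc meets $\sE_P$ at $y=y_0$. In case (c), Proposition~\ref{prop-D}(b) shows that it meets $\sL_\node$ if $y_0$ is a root of $c$, and $\sL_\cusp$ if $y_0=q$. As $\sX$ is smooth, $\bar g$ vanishes at $y_0$ to order at least $m$, $\alpha$ or $\beta$ respectively. Counting the zeros of $\bar g$ gives \eqref{eq-test}.

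\smallskip
\emph{Step 3. Conclusion.}
In case (a), formulas \eqref{eq-a} and \eqref{eq-test} give
$$
r=15m-5k-\tfrac12(6\delta-k)\le-\tfrac32k\le0 .
$$
In case (c), we have $2(k-\alpha)=Z\cdot C_\node\ge0$. Moreover $k'\le4\delta+k$, because $S^{k'}W$ occurs in the $\SL(W)$-module $S^\delta(S^4W)\otimes S^kW$. By \eqref{eq-HonD}, \eqref{eq-c} and \eqref{eq-test},
\begin{align*}
H\cdot Z&=378k+216\delta-18k'-648\alpha-72\beta\\
&\ge216(k-\alpha)+144(\delta+k-3\alpha-\beta)+72\beta\ \ge\ 0 .\qedhere
\end{align*}
\end{proof}

\subsection{The nef cone of $Y$}

\begin{proposition}\label{prop-nef}
The class $H$ is nef and big.
\end{proposition}

\begin{proof}
Since $H^3=6$, it suffices to prove nefness. We have $6H\simeq D+4E_S$, and $H|_{E_S}\equiv4(M-\frac12L)$ is nef. So we only have to show that $H$ is nef on $\tilde D$.

Suppose that it is not. By \eqref{eq-HonD} the class $H$ is big on every fibre of $\sD\to\sB$, so it is negative on only finitely many curves in each fibre. The relative Hilbert scheme has countably many components and $F$ is very general. Hence there is a prime divisor $\sC_0\subset\sD$, dominating $\sB$, whose general fibre consists of $H$-negative curves. It is not binary by Proposition~\ref{prop-binary}(c).

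Let $C$ be the general fibre of the reduced divisor $\sC=\sC_0\cup\iota(\sC_0)$. By \eqref{eq-HonD}, every component of $C$ dominates $B$ and differs from $\nu^*E_S$. Since $C$ is $\iota$-invariant, $C\cdot l_D=2k$ for some integer $k\ge1$. Then $(C-kH)\cdot l_D=0$, so $(C-kH)^2\le0$ by the Hodge index theorem. Therefore
$$
C^2\le2k\,H\cdot C-36k^2<-36k^2 .
$$
Since $M\cdot C=60k$, Lemma~\ref{lem-derivative} gives
$$
0\le C\cdot(C+M)<60k-36k^2 .
$$
Thus $k=1$ and $C\cdot(C+M)<24$. The shape of the reducible fibres now gives $C\cdot l_\cusp\le2$ and $C\cdot l_\node\in\{0,1\}$. The last number is the same for all $648$ curves, because $\sL_\node$ is irreducible.

If $C\cdot l_\node=1$, then by Lemma~\ref{lem-parity} the section of Lemma~\ref{lem-derivative} vanishes at a point of each $l_\node$. So $C\cdot(C+M)\ge648$, a contradiction.

If $C\cdot l_\node=0$, we use the relation
$$
2\nu^*H\equiv\nu^*E_S+324l_D-L_\node-L_\cusp,
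$$
which follows from Proposition~\ref{prop-D}(d). It gives $2H\cdot C\ge648-144>0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nef}]
The classes $M$, $L$ and $H$ are nef. So is
$$
H':=\mu_S^*(\zeta_S+3\pi^*L)\equiv M+L+E_S\equiv M+4L-E_P,
$$
since it is numerically trivial on $E_S$. Conversely, by \eqref{eq-curves} and Proposition~\ref{prop-Y}(c), a nef class satisfies
$$
m\ge0,\qquad a\ge m,\qquad b\ge2m,\qquad a+2b\ge9m .
$$
The cone defined by these inequalities is generated by $(a,b,m)=(1,0,0)$, $(0,1,0)$, $(1,4,1)$ and $(5,2,1)$. These are the classes $M$, $L$, $H'$ and $H$.

For the volume we may assume, by continuity, that $\lambda\in[\frac95,3]$ is rational. Set $t=\frac23(3-\lambda)$. Then
$$
\mu_S^*(\zeta_S+\lambda\pi^*L)\equiv Z_\lambda+tE_S,\qquad\text{where}\quad Z_\lambda=\tfrac{3-\lambda}6H+\tfrac{5\lambda-9}6H' .
$$
The class $Z_\lambda$ is nef and has $u=0$. We have $u=-3$ for $E_S$ and $u\ge0$ for every other prime divisor. So every effective $\Q$-divisor in the class $Z_\lambda+tE_S$ contains $tE_S$. Hence the volume equals $Z_\lambda^3=6\lambda^2-24+\frac83(3-\lambda)^3$.
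\end{proof}

\section{Positivity results}

We continue to use Notation~\ref{notation}.

\subsection{Necessary conditions}

Since $H$ is nef, every effective divisor $Z\subset Y$ satisfies $H^2\cdot Z\ge0$, that is,
\begin{equation}\label{eq-3r}
j\ge3r .
\end{equation}
By \eqref{eq-slope} this is the bound $25/14$ of \cite[Remark 4.10]{AH23}. To go further we replace one factor $H$ by an effective divisor. Set $\rho:=3+\sqrt{23/3}=5.768\ldots$.

\begin{lemma}\label{lem-unique}
At most one prime divisor $Z\subset Y$ satisfies $j<\rho r$. If it exists, it is the only effective divisor in its class.
\end{lemma}

\begin{proof}
By \eqref{eq-3r} such a divisor has $r>0$ and $0\le j/r-3<\sqrt{23/3}$. It is not $E_S$, so $u\ge0$. For two such divisors $Z$ and $Z'$, formula \eqref{eq-form} gives
$$
H\cdot Z\cdot Z'\le rr'\left(6\left(\frac jr-3\right)\left(\frac{j'}{r'}-3\right)-46\right)<0 .
$$
Since $H$ is nef, $Z=Z'$. The condition $j<\rho r$ is linear, so any effective divisor in the class of $Z$ has a component satisfying it. Such a divisor contains $Z$, and therefore equals $Z$.
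\end{proof}

To control the possible exception, we intersect it with its own derivative.

\begin{lemma}\label{lem-inequalities}
Let $Z\subset Y$ be a prime divisor with $j<\rho r$, and set
$$
\Phi(j,r):=6j^2-36jr+8r^2+18j-8r .
$$
\begin{enumerate}
\item One has $\Phi(j,r)\ge4u(u+1)$.
\item If $j-s$ is odd, then $\Phi(j,r)\ge4u(u+1)+108$.
\item If $u\le2$, then $(2u+1)n+u\ge216$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line bundle $\sO_Y(Z)$ extends to $\sY$, and $h^0(Y,\sO_Y(Z))=1$ by Lemma~\ref{lem-unique}. As $F$ is very general, cohomology and base change shows that $Z$ is the fibre of a prime divisor $\sZ\subset\sY$. By uniqueness $\sZ$ is $\iota$-invariant. Since $r>0$, it is not binary by Proposition~\ref{prop-binary}(a).

By Lemma~\ref{lem-derivative} the class $Z\cdot(Z+M)$ is represented by an effective $1$-cycle $\Delta$. The class $M$ has $(j,r,u)=(0,-1,1)$, so \eqref{eq-form} gives
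$$
H\cdot\Delta=\Phi(j,r)-4u(u+1).
$$
Since $H$ is nef, this proves (a).

Suppose that $Z\cdot l_P=j-s$ is odd. By Lemmas~\ref{lem-derivative} and~\ref{lem-parity}, the cycle $\Delta$ contains a curve in $E_P$ that meets every $l_P$. By Proposition~\ref{prop-Y}(d), this curve has class $k(E_P\cap E_S)+k'l_P$ with $k\ge1$ and $k'\ge0$. Its $H$-degree is thus at least $H\cdot E_P\cdot E_S=108$. This proves (b).

For (c), note that $3s=u+r>0$. By \eqref{eq-curves} the divisor $Z$ contains all the curves $\Gamma_i$. So $Z\cap E_S$ contains the $648$ points $(x,\ell)$ where $\ell$ is a bitangent and $x$ is one of the two points at which $\ell$ meets $B$ transversally. As $F$ varies, these points form a binary subvariety of $\sE_S$.

Let $C$ be the reduced curve $(Z\cap E_S)_{\mathrm{red}}$, with invariants $n'$ and $u'$. All effective classes on $E_S$ have non-negative invariants, so $n'\le n$ and $u'\le u\le2$. By Proposition~\ref{prop-binary}(b), no component of $\sZ\cap\sE_S$ that dominates $\sB$ is binary. Lemma~\ref{lem-derivative} now gives
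\[
648\le C\cdot(C+M)=6n'u'+3n'+3u'\le3\bigl((2u+1)n+u\bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-lower}
Every prime divisor $Z\subset Y$ with $r>0$ satisfies $3j\ge16r$.
\end{proposition}

\begin{proof}
Suppose that $3j\le16r-1$. Since $16/3<\rho$, Lemma~\ref{lem-inequalities} applies. The function $\Phi(j,r)$ increases with $j$ in the range \eqref{eq-3r}, so
$$
0\le\Phi(j,r)\le\Phi\left(\tfrac{16r-1}3,r\right)=-\tfrac43(10r^2-59r+4).
$$
This forces $r\le5$. For these values we have the following upper bounds:
$$
\begin{array}{c|ccccc}
r&1&2&3&4&5\\ \hline
j\le&5&10&15&21&26\\
\Phi(j,r)\le&60&76&48&96&4
\end{array}
$$
In particular $\Phi(j,r)<108$, so $j-s$ is even by Lemma~\ref{lem-inequalities}(b). Recall that $u=3s-r\ge0$, whence $s\ge1$.

\emph{Case 1: $s\ge2$.} Then $u\ge6-r$, so for $r=1,\dots,5$ the number $4u(u+1)$ is at least $120$, $80$, $48$, $24$, $8$. By Lemma~\ref{lem-inequalities}(a) we have $r\in\{3,4\}$. If $s\ge3$, then $4u(u+1)\ge120$, so in fact $s=2$. Since $\Phi(14,3)=-36$ and $\Phi(20,4)=-24$, the pair $(j,r)$ is $(15,3)$ or $(21,4)$. In both cases $j-s$ is odd, a contradiction.

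\emph{Case 2: $s=1$.} Then $(r,u)$ is $(1,2)$, $(2,1)$ or $(3,0)$, and $n=4j-r+1$ is at most $20$, $39$ or $58$ respectively. Hence $(2u+1)n+u$ is at most $102$, $118$ or $58$. This contradicts Lemma~\ref{lem-inequalities}(c).
\end{proof}

\subsection{Sufficient conditions}

A class with $s>0$ is negative on the curves $\Gamma_i$. We use this to bound its volume from below by more than its self-intersection. Let $\mathcal K\subset N^1(Y)$ be the open cone defined by
$$
a>b>m>0,\qquad u>0,\qquad s>0 .
$$
For a general line $\Lambda\subset(\PP^2)^\vee$, the surface $Y_\Lambda:=\psi^{-1}(\Lambda)\in|M|$ is smooth and disjoint from the $\Gamma_i$.

\begin{lemma}\label{lem-ample}
Let $Z\in\mathcal K$ be a big rational class. Then $Z|_{Y_\Lambda}$ is ample for general $\Lambda$.
\end{lemma}

\begin{proof}
The hypotheses are preserved if we subtract a small ample class. So it suffices to show that $Z|_{Y_\Lambda}$ is nef, and we may take $Z$ to be an effective $\Q$-divisor.

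Let $Z'$ be a component of $Z$. If $Z'$ dominates $(\PP^2)^\vee$, then $Z'\cap Y_\Lambda$ is irreducible by Bertini's theorem. Otherwise it is a union of general fibres of $Z'\to\psi(Z')$, and its components are numerically equivalent in $Y$. In both cases it is enough to check that $M\cdot Z\cdot Z'\ge0$. We have
\begin{align*}
M\cdot Z\cdot Z'&=2ba'+2(a+b)b'-30mm'\\
&=2bu'+2(a-b)(b'-m')+\bigl(2u+12(b-m)\bigr)m' .
\end{align*}
If $Z'$ is not $E_S$, $D$ or $E_P$, then $u'\ge0$, and $b'\ge m'\ge0$ by \eqref{eq-curves}. So every term in the second line is non-negative. For $E_S$, $D$ and $E_P$ the values are $6(u+2m+s)$, $60(b-m)$ and $30m$, which are positive.
\end{proof}

\begin{proposition}\label{prop-volume}
Let $Z\in\mathcal K$ be a big class. Then $\vol(Z)\ge Z^3+162s^3$.
\end{proposition}

\begin{proof}
By continuity and homogeneity we may assume that $Z$ is integral and $s$ is even. Let $\mathcal I$ be the ideal sheaf of the disjoint union of the $\Gamma_i$, and set
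$$
\mathcal F_k:=\mathcal I^{ks/2}\otimes\sO_Y(kZ).
$$

We claim that $H^2(Y,\mathcal F_k)=0$ for $k\gg0$. Since $Y_\Lambda$ avoids the $\Gamma_i$, there are exact sequences
$$
0\longrightarrow\mathcal F_k((t-1)M)\longrightarrow\mathcal F_k(tM)\longrightarrow\sO_{Y_\Lambda}(kZ+tM)\longrightarrow0 .
$$
By Lemma~\ref{lem-ample} and Kodaira vanishing, the last term has no $H^1$ for $k\gg0$ and all $t\ge0$. So $H^2(Y,\mathcal F_k)$ injects into $H^2(Y,\mathcal F_k(tM))$ for all $t\ge0$. For $t\gg0$, Serre vanishing identifies this group with $H^0(R^2\psi_*\mathcal F_k\otimes\sO(t))$. This is zero because the fibres of $\psi$ are curves, and the claim follows.

Thus $h^0(Y,kZ)\ge h^0(Y,\mathcal F_k)\ge\chi(Y,\mathcal F_k)$. We have
$$
K_Y\simeq-2\mu_S^*\zeta_S+E_S\simeq-2M+L+E_P,
$$
so $K_Y\cdot\Gamma_i=6$. By adjunction the conormal bundle of $\Gamma_i$ has degree $8$. Its $p$-th symmetric power has rank $p+1$ and slope $4p$. Since $Z\cdot\Gamma_i=-2s$, we obtain
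\begin{align*}
\chi(Y,\mathcal F_k)&=\chi(Y,kZ)-324\sum_{p=0}^{ks/2-1}(p+1)(4p-2ks+1)\\
&=\frac{k^3}6\left(Z^3+162s^3\right)+O(k^2).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Consider a prime divisor in $\PP(\Omega_S)$ of slope less than $9/5$. Its strict transform has $r>0$, and by \eqref{eq-slope} the slope is an increasing function of $j/r$. This function takes the value $138/77$ at $16/3$ and the value $(15+\sqrt{69})/13$ at $\rho$. So the lower bound follows from Proposition~\ref{prop-lower}, and the last assertion follows from Lemma~\ref{lem-unique}.

For the upper bound, \eqref{eq-table} gives $Z^3+162s^3=6\,\Theta(j,r,s)$, where
$$
\Theta(j,r,s)=j^3-9j^2r+2jr^2+12jrs-18js^2-3r^2s+6rs^2+24s^3 .
$$
Consider the classes $Z_j:=jH-M-0.37E_S$ for real $j\ge8.521$. They lie in $\mathcal K$, and
$$
\Theta(j,1,0.37)=j^3-9j^2+3.9758\,j+0.927072 .
$$
This function increases for $j\ge6$ and exceeds $0.025$ at $j=8.521$. By Proposition~\ref{prop-volume}, we have $\vol(Z_j)\ge0.15$ whenever $Z_j$ is big.

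Since the volume is continuous, the set of $j\in[8.521,\infty)$ for which $Z_j$ is big is both open and closed. It contains all large $j$, because $H$ is big. Hence $Z_{8.521}$ is big, and so is its push-forward to $\PP(\Omega_S)$. By \eqref{eq-slope},
\[
\lambda(S)<\frac95-\frac1{208.025}<1.795193 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem-optimal}
The values $8.521$ and $0.37$ approximate the solution $(j_*,s_*)\approx(8.52062,\,0.3702)$ of the system $\Theta(j,1,s)=\partial_s\Theta(j,1,s)=0$. With $s_*$ in place of $0.37$, the proof gives
$$
\lambda(S)\le\lambda_*:=\frac95-\frac1{5(5j_*-1)}\approx1.7951927 .
$$
Let $G$ be the exceptional divisor of the blow-up of $Y$ along the $\Gamma_i$, and set $Z_*=j_*H-M-s_*E_S-\frac{s_*}2G$. Then $Z_*^3=Z_*^2\cdot E_S=Z_*^2\cdot G=0$ and $Z_*^2\cdot M>0$. If $Z_*$ is nef, the curve class $Z_*^2$ therefore shows that $\lambda(S)=\lambda_*$. We have not been able to decide whether $Z_*$ is nef. The derivatives of a divisor all vanish along its singular curves, so Lemma~\ref{lem-derivative} gives no information about those curves.
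\end{remark}

\end{document}
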